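\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{On the leading constant in the generalized Tur\'{a}n number of $K_{3,b+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\ex(n,H,F)$ for the largest number of copies of $H$ in an $F$-free graph of order $n$. Wang, Yang, and Zhou recently showed that $\ex(n,K_{a,b},K_{3,b+1})=\Theta_{a,b}(n^3)$ for fixed $b\ge5$ and $4\le a\le b$. Their upper and lower bounds differ by a factor $b^{(2+o(1))b}$, and $n$ has to be large in terms of $b$. We reduce this gap to a quasi-polynomial one and remove the restriction on $n$: for all $4\le a\le b$ and all $n\ge2b$,
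\begin{equation*}
\ex(n,K_{a,b},K_{3,b+1})=b^{-O(\log b)}\binom{b}{a}n^3,
\end{equation*}
with an absolute implied constant. A corresponding estimate holds for every forbidden graph $K_{3,t+1}$ with $t\ge b$. We also show that the double-counting upper bound is not asymptotically tight for any fixed $4\le a\le b\le t$, in contrast to a result of Taranchuk on $K_{2,t+1}$-free graphs.

The construction takes place in characteristic two. In place of one polynomial of large degree, it uses many polynomials of degree eight whose splittings are strongly correlated.
\end{abstract}

\noindent{\bf AMS (2020) subject classifications:} 05C35, 05C50

\section{Introduction}

A graph is \textit{$F$-free} if none of its subgraphs is isomorphic to $F$. The \textit{Tur\'{a}n number} $\ex(n,F)$ is the largest number of edges of an $F$-free graph on $n$ vertices. For complete bipartite graphs, K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n \cite{KST} proved that $\ex(n,K_{s,t})=O(n^{2-1/s})$. F\"uredi \cite{Fu} improved the constant in this bound, and Nikiforov \cite{Ni} extended the improvement to the spectral radius.

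The \textit{generalized Tur\'{a}n number} $\ex(n,H,F)$, studied systematically by Alon and Shikhelman \cite{AS}, counts copies of $H$ instead of edges. We are concerned with $H=K_{a,b}$ and $F=K_{s,t+1}$, where $2\le s<a\le b\le t$. In this range, double counting gives $\ex(n,K_{a,b},K_{s,t+1})=O(n^s)$.

For $s=2$, Pohoata, Tidor, and Yu \cite{PTY} proved that $\ex(n,K_{t,t},K_{2,t+1})$ has order $n^2$. The constant in their lower bound decays factorially in $t$. Taranchuk \cite{Ta} removed this loss when $t$ is a prime power. He showed that, as $n$ runs through the odd powers of $t$,
\begin{equation}\label{eq:taranchuk}
\ex(n,K_{t,t},K_{2,t+1})=(1+o(1))\frac{n^2}{2t(t-1)},
\end{equation}
which matches the double-counting bound.

For $s=3$, double counting gives
\begin{equation}\label{eq:trivial}
\ex(n,K_{a,b},K_{3,t+1})\le\binom ta\binom tb\frac{n^3}{\sigma\,t(t-1)(t-2)},
\end{equation}
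where $\sigma=2$ if $a=b$ and $\sigma=1$ otherwise. Janzer, Longbrake, and Yepremyan \cite{JLY} proved that the order $n^3$ is attained once $t$ is large enough. Hou, Hu, and Wang \cite{HHW} showed that $t\ge2\max\{3,\lceil b/2\rceil\}$ suffices. Wang, Yang, and Zhou \cite{WYZ} then reached the optimal value $t=b$ for every $b\ge5$. Their proof yields an absolute constant $c>0$ such that
\begin{equation}\label{eq:wyz}
\ex(n,K_{a,b},K_{3,b+1})\ge\frac{c}{(b!)^2}\binom ba n^3
\qquad\text{for } n\ge n_0(b).
\end{equation}
Thus a superexponential gap remains between (\ref{eq:trivial}) and (\ref{eq:wyz}). Each factor $1/b!$ is the limiting probability that a random polynomial of degree $b$ splits over a large finite field.

Our main result shows that (\ref{eq:trivial}) is correct up to a quasi-polynomial factor in $t$. None of the parameters needs to be fixed. All logarithms are to base $2$.

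\begin{theorem}\label{thm:main}
For all integers $4\le a\le b\le t$ and $n\ge2t$,
\begin{equation*}
2^{-47}\,t^{-2\log t-28}
\le\frac{\ex(n,K_{a,b},K_{3,t+1})}{\binom ta\binom tb\,n^3}
\le\frac1{t(t-1)(t-2)}.
\end{equation*}
\end{theorem}

Taking $t=b$ recovers the theorem of \cite{WYZ}, now with $b=4$ included, and replaces $(b!)^{-2}$ in (\ref{eq:wyz}) by $b^{-O(\log b)}$. The next two consequences are immediate, the first by Stirling's formula.

\begin{corollary}\label{cor:main}
Let $4\le a\le b$ and $n\ge2b$.
\begin{enumerate}[\rm(i)]
\item If $b\to\infty$ and $a/b\to\alpha\in(0,1)$, then, uniformly in $n$,
\[
\ex(n,K_{a,b},K_{3,b+1})=2^{(H_2(\alpha)+o(1))b}\,n^3,
\]
where $H_2(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$.
\item If $\log b=o(\sqrt{\log n})$, then $\ex(n,K_{b,b},K_{3,b+1})=n^{3-o(1)}$.
\end{enumerate}
\end{corollary}

In the setting of part (i), the coefficient of $n^3$ therefore grows exponentially in $b$, at a rate that is now determined. The coefficient in (\ref{eq:wyz}) tends to zero there.

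Our second result improves (\ref{eq:trivial}) by an asymptotic factor $1-1/t$. Hence the direct analogue of (\ref{eq:taranchuk}) for $s=3$ fails for every $t\ge4$.

\begin{theorem}\label{thm:upper}
For all integers $4\le a\le b\le t$ and $n\ge1$,
\begin{equation*}
\ex(n,K_{a,b},K_{3,t+1})\le\bigl(1+3n^{-1/3}\bigr)^3\binom ta\binom tb\frac{n^3}{\sigma\,t^2(t-2)}.
\end{equation*}
\end{theorem}

Let us outline the lower bound. For $q$ a power of $2$ and a function $f$ defined on a subset of $\F_q$, we consider the set $S_f\subseteq\F_q^4$ of points $(x,x^2,y,y^2+f(x))$. It has the following properties:
\begin{itemize}
\item every line contains at most two of its points (Lemma~\ref{lem:cap});
\item a typical plane section corresponds to the solutions of $f(x)=g(x)$, where $g$ is a linear combination of $1,X,X^2,X^4$ (Lemma~\ref{lem:planes});
\item for a suitable bilinear form, planes orthogonal to the one exceptional direction contain at most one of its points (Lemma~\ref{lem:exceptional}).
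\end{itemize}
This scheme comes from earlier work. Orthogonal planes are used to produce bicliques in \cite{JLY}, point sets built from two quadratic equations appear in \cite{HHW,WYZ}, and exceptional planes are excluded by orthogonality in \cite{WYZ}. Our adjacency relation has the same additive form as the one in \cite{Ta}.

What is new is the choice of $f$ (Lemmas~\ref{lem:split} and~\ref{lem:agreement}). We partition $\F_q$ into $2^d$ cosets of an $\F_2$-subspace, where $2^d$ has order $t$. On each coset, $f$ equals $x^8$ plus a constant that depends linearly on the coset. By additivity, if $f=g$ has eight solutions in each of $d+1$ suitable cosets, then it has eight solutions in every coset. This happens for a proportion $2^{-d^2-O(d)}$ of the polynomials $g$. To count them we apply the pigeonhole principle to subspace polynomials, an idea used by Ben-Sasson, Kopparty, and Radhakrishnan \cite{BKR} for Reed--Solomon codes. The argument needs no equidistribution theorem, and it works as soon as $q\ge8t$.

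Section~\ref{sec:poly} constructs the function $f$. Section~\ref{sec:points} studies the lines and planes meeting $S_f$, and Section~\ref{sec:graph} builds the graph. Theorems~\ref{thm:main} and~\ref{thm:upper} are proved in Section~\ref{sec:proof}. Section~\ref{sec:remarks} states what remains open.

\section{Polynomial lemmas in characteristic two}\label{sec:poly}

Throughout, $q$ is a power of $2$. Let
\[
\G=\{g_0+g_1X+g_2X^2+g_4X^4: g_0,g_1,g_2,g_4\in\F_q\}.
\]
This is an additive group of $q^4$ polynomials. For $T\subseteq\F_q$, a function $f:T\to\F_q$ and $g\in\G$, put
\[
\agr(f,g)=|\{x\in T:f(x)=g(x)\}|.
\]

For an $\F_2$-subspace $W\subseteq\F_q$, let $P_W(X)=\prod_{w\in W}(X+w)$. We use the standard fact that $P_W$ is a linear combination of the monomials $X^{2^i}$. It follows by induction on $\dim W$, since $P_{\{0\}}=X$ and, for $v\notin W$,
\[
P_{W+\langle v\rangle}(X)=P_W(X)P_W(X+v)=P_W(X)^2+P_W(v)P_W(X).
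\]
In particular, $P_W$ defines an $\F_2$-linear map on $\F_q$ with kernel $W$.

\begin{lemma}\label{lem:split}
Let $d\ge0$ and $q\ge2^{d+5}$. Let $\tau=(\tau_1,\dots,\tau_d):\F_q\to\F_2^d$ be a surjective $\F_2$-linear map, and write $T_h=\tau^{-1}(h)$ for $h\in\F_2^d$. There is a vector $c\in\F_q^d$ such that the function
\[
f_c(x)=x^8+\sum_{i=1}^dc_i\tau_i(x)
\]
has the following properties.
\begin{enumerate}[\rm(i)]
\item Every $g\in\G$ agrees with $f_c$ at no more than eight points of each $T_h$.
\item At least $2^{-d^2-7d-11}q^4$ polynomials $g\in\G$ agree with $f_c$ at exactly eight points of every $T_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each $T_h$, the function $f_c+g$ is given by a monic polynomial of degree eight. So (i) holds for every $c$.

Call a pair $(c,g)\in\F_q^d\times\G$ \emph{split} if $f_c+g$ has eight zeros in every $T_h$. We construct many split pairs. Put $K=q/2^d\ge32$, so that $|T_h|=K$ for all $h$. First choose a $3$-dimensional $\F_2$-subspace $W$ of $\ker\tau$. The number of choices is
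\[
\frac{(K-1)(K-2)(K-4)}{168}\ge\frac{K^3}{2^8}.
\]
Next choose cosets $z_0+W,\dots,z_d+W$ such that $\tau(z_0)=0$ and $\tau(z_i)$ is the $i$th standard basis vector for $1\le i\le d$. There are $(K/8)^{d+1}$ choices. Define
\[
c_i=P_W(z_i)\quad(1\le i\le d),\qquad g(X)=P_W(X)+X^8+P_W(z_0).
\]
These depend only on the cosets, and $g\in\G$. For $x\in T_h$, linearity of $P_W$ gives
\[
f_c(x)+g(x)=P_W\Bigl(x+z_0+\sum_{i=1}^dh_iz_i\Bigr).
\]
The right-hand side vanishes on $z_0+\sum_ih_iz_i+W$, which is an eight-element subset of $T_h$. Hence $(c,g)$ is split.

Different choices give different pairs. Indeed, the nonconstant terms of $g$ determine $P_W$ and hence $W$. The values $P_W(z_0)=g(0)$ and $P_W(z_i)=c_i$ then determine the cosets. As there are $q^d$ vectors $c$, one of them belongs to at least
\[
\frac1{q^d}\cdot\frac{K^3}{2^8}\Bigl(\frac K8\Bigr)^{d+1}
=\frac{q^4}{2^{d(d+4)+3d+11}}=2^{-d^2-7d-11}q^4
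\]
split pairs.
\end{proof}

To make the largest agreement exactly $t$, we keep only some of the cosets and change the function on one of them. Set
\[
\delta_t=2^{-17}\,t^{-\log t-14}.
\]

\begin{lemma}\label{lem:agreement}
Let $t\ge4$ and $q\ge8t$. There are a set $T\subseteq\F_q$ and a function $f:T\to\F_q$ such that
\begin{enumerate}[\rm(i)]
\item $\agr(f,g)\le t$ for every $g\in\G$;
\item $\agr(f,g)=t$ for at least $\delta_tq^4$ polynomials $g\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=8m+e$ with $m\ge0$ and $4\le e\le11$. Let $d\ge0$ be least such that $2^d\ge m+1$. Then $2^d\le\max\{1,2m\}\le t/4$, so $K=q/2^d\ge32$. Apply Lemma~\ref{lem:split} with any surjective $\F_2$-linear map $\tau$, and let $\G_1$ be the set of polynomials counted in its part (ii). Choose $m+1$ distinct cosets $C_0,\dots,C_m$ among the $T_h$.

Let $\mathcal P$ be the set of polynomials of degree at most $e$ that do not lie in $\G$. Then $|\mathcal P|\le q^{e+1}$. For $P\in\mathcal P$ and $g\in\G$, the polynomial $P+g$ is nonzero and has degree at most $e$. It therefore has at most $e$ roots.

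Now fix $g\in\G_1$. Take $\gamma\in\F_q\setminus\{0\}$ and an $e$-element set $Z\subseteq C_0$ whose elements have nonzero sum, and put
\[
P=g+\gamma\prod_{z\in Z}(X+z).
\]
If $e\ge5$, then $\deg P>4$. If $e=4$, then the coefficient of $X^3$ in $P$ is nonzero. In both cases $P\in\mathcal P$, and $P$ agrees with $g$ at exactly $e$ points of $C_0$. When the elements of $Z$ are chosen one at a time, each step has at least $K-e\ge K/2$ options. Distinct pairs $(\gamma,Z)$ give distinct polynomials. So we obtain at least $(q-1)(K/2)^e/e!$ such polynomials $P$ for each $g\in\G_1$.

By averaging, some $P\in\mathcal P$ agrees at exactly $e$ points of $C_0$ with at least
\[
|\G_1|\,\frac{(q-1)(K/2)^e}{e!\,q^{e+1}}
\ge\frac{|\G_1|}{2\cdot2^{11(d+1)}\cdot11!}
\ge2^{-d^2-18d-49}q^4
\]
members of $\G_1$. Here we used $11!<2^{26}$. Since $0\le d\le\log t-2$, we have
\[
d^2+18d+49\le(\log t)^2+14\log t+17,
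\]
so this number is at least $\delta_tq^4$.

Let $T=C_0\cup\dots\cup C_m$. Define $f=P$ on $C_0$ and $f=f_c$ on the remaining cosets. Every $g\in\G$ satisfies $\agr(f,g)\le e+8m=t$, and equality holds for the members of $\G_1$ just counted.
\end{proof}

\section{The point set and the bilinear form}\label{sec:points}

We write points of $\F_q^4$ as $p=(p_1,p_2,p_3,p_4)$. Lines and planes are affine, and the \emph{direction} of a plane is its translate through the origin. For $f:T\to\F_q$ with $T\subseteq\F_q$, define
\[
S_f=\{(x,\,x^2,\,y,\,y^2+f(x)):x\in T,\ y\in\F_q\}.
\]
Clearly $|S_f|\le q^2$. We use the symmetric bilinear form
\[
\beta(p,p')=p_1p'_3+p_3p'_1+p_2p'_2+p_4p'_4.
\]
Its matrix is a permutation matrix, so it is nondegenerate. Thus every linear subspace $U$ satisfies $\dim U^\perp=4-\dim U$ and $(U^\perp)^\perp=U$.

Let $\rho(p)=(p_1,p_2)$. The exceptional direction and its orthogonal complement are
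\[
E=\ker\rho=\{p:p_1=p_2=0\},\qquad E^\perp=\{p:p_1=p_4=0\}.
\]

\subsection{No three collinear points}

\begin{lemma}\label{lem:cap}
Every line contains at most two points of $S_f$.
\end{lemma}

\begin{proof}
A line in $\F_q^2$ meets a parabola $\{(y,y^2+\gamma):y\in\F_q\}$ at most twice, because substitution gives a nonzero polynomial in $y$ of degree at most two.

Let $\ell$ be a line in $\F_q^4$ that meets $S_f$. If $\rho$ is injective on $\ell$, apply this observation to $\rho(\ell)$ and the parabola $p_2=p_1^2$. Otherwise $\rho$ takes a constant value $(x,x^2)$ on $\ell$, with $x\in T$. In that case apply it to the last two coordinates and the parabola $p_4=p_3^2+f(x)$.
\end{proof}

\subsection{Plane sections}

Call a plane $\Pi$ \emph{transversal} if $\dim\rho(\Pi)=2$, that is, if its direction meets $E$ only in the origin. Transversal planes correspond bijectively to tuples $(u_0,u_1,u_2,v_0,v_1,v_2)\in\F_q^6$ through the equations
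\begin{equation}\label{eq:plane}
p_3=u_0+u_1p_1+u_2p_2,\qquad p_4=v_0+v_1p_1+v_2p_2.
\end{equation}
To such a plane we attach the polynomial
\begin{equation}\label{eq:gpi}
g_\Pi=(u_0^2+v_0)+v_1X+(u_1^2+v_2)X^2+u_2^2X^4\in\G.
\end{equation}

\begin{lemma}\label{lem:planes}
Let $\Pi$ be a plane whose direction is not $E$. If $\Pi$ is transversal, then $|S_f\cap\Pi|=\agr(f,g_\Pi)$. Otherwise $|S_f\cap\Pi|\le4$.
\end{lemma}

\begin{proof}
The hypothesis excludes $\dim\rho(\Pi)=0$, which leaves two cases.

\medskip
\noindent\textbf{Case 1. $\dim\rho(\Pi)=2$.}

By (\ref{eq:plane}), the point $(x,x^2,y,y^2+f(x))$ lies in $\Pi$ exactly when
\[
y=u_0+u_1x+u_2x^2\quad\text{and}\quad y^2+f(x)=v_0+v_1x+v_2x^2.
\]
The first equation determines $y$ from $x$. After substitution, the second becomes $f(x)=g_\Pi(x)$.

\medskip
\noindent\textbf{Case 2. $\dim\rho(\Pi)=1$.}

The line $\rho(\Pi)$ contains at most two points of the form $(x,x^2)$. The preimage of each in $\Pi$ is a line. By Lemma~\ref{lem:cap}, each of these lines contains at most two points of $S_f$.
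\end{proof}

\begin{lemma}\label{lem:exceptional}
A plane with direction $E^\perp$ contains at most one point of $S_f$.
\end{lemma}

\begin{proof}
The coordinates $p_1=x$ and $p_4=y^2+f(x)$ are constant on such a plane. They determine $x$ and $y$, since squaring is injective on $\F_q$.
\end{proof}

\section{The bipartite incidence graph}\label{sec:graph}

Given $f,f':T\to\F_q$, let $L$ and $R$ be disjoint copies of $S_f\times\F_q$ and $S_{f'}\times\F_q$, respectively. Let $G_{f,f'}$ be the bipartite graph in which $(p,z)\in L$ is joined to $(p',z')\in R$ when
\begin{equation}\label{eq:edge}
z+z'=\beta(p,p').
\end{equation}
It has at most $2q^3$ vertices.

\begin{lemma}\label{lem:free}
Let $t\ge4$, and suppose that $\agr(f,g)\le t$ and $\agr(f',g)\le t$ for all $g\in\G$. Then $G_{f,f'}$ is $K_{3,t+1}$-free.
\end{lemma}

\begin{proof}
Let $(p^{(i)},z_i)$, $i=1,2,3$, be distinct vertices of $L$ that have a common neighbor. By (\ref{eq:edge}), $p^{(i)}=p^{(j)}$ would force $z_i=z_j$. So the points $p^{(i)}$ are distinct. By Lemma~\ref{lem:cap} they span a plane, whose direction we call $U$. Lemma~\ref{lem:exceptional} shows that $U\ne E^\perp$, and therefore $U^\perp\ne E$.

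Every common neighbor $(p',z')$ satisfies
\[
\beta(p^{(1)}+p^{(2)},p')=z_1+z_2,\qquad\beta(p^{(1)}+p^{(3)},p')=z_1+z_3.
\]
These equations define a plane with direction $U^\perp$. By Lemma~\ref{lem:planes}, this plane contains at most $\max\{t,4\}=t$ points $p'\in S_{f'}$. Each $p'$ determines $z'$, so the three vertices have at most $t$ common neighbors.

Since $\beta$ is symmetric, the same argument applies to three vertices of $R$.
\end{proof}

We next choose $f$ and $f'$ so that many pairs of orthogonal planes have sections of size $t$.

\begin{lemma}\label{lem:count}
Let $4\le a\le b\le t$ and $q\ge8t$. There is a $K_{3,t+1}$-free graph on at most $2q^3$ vertices with at least
\[
\binom ta\binom tb\,\delta_t^2\,q^8(q-1)
\]
copies of $K_{a,b}$.
\end{lemma}

\begin{proof}
Take $f:T\to\F_q$ from Lemma~\ref{lem:agreement}. Choose $g^*\in\G$ uniformly at random, and put $f'=f+g^*$ on $T$. Then
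\begin{equation}\label{eq:shift}
\agr(f',g)=\agr(f,g+g^*)\qquad\text{for all }g\in\G.
\end{equation}
By Lemma~\ref{lem:free}, the graph $G_{f,f'}$ is $K_{3,t+1}$-free for every choice of $g^*$.

\begin{claim}\label{clm:perp}
Let $\Pi$ be given by {\rm(\ref{eq:plane})} with $v_2\ne0$, and let $U$ be its direction. Then every plane with direction $U^\perp$ is transversal.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:perp}]
The vectors $(1,0,u_1,v_1)$ and $(0,1,u_2,v_2)$ form a basis of $U$. If $(0,0,w_3,w_4)$ is orthogonal to both, then $w_3+v_1w_4=0$ and $v_2w_4=0$. Hence $w_3=w_4=0$, and so $U^\perp\cap E=\{0\}$.
\end{proof}

Call a pair of planes $(\Pi,\Pi')$ \emph{good} if their directions are orthogonal complements of each other and
\[
|S_f\cap\Pi|=|S_{f'}\cap\Pi'|=t.
\]
Each $g\in\G$ equals $g_\Pi$ for exactly $q(q-1)$ transversal planes with $v_2\ne0$. Indeed, after $v_0$ and $v_2$ are chosen, (\ref{eq:gpi}) determines the other four coefficients. By Lemmas~\ref{lem:agreement} and~\ref{lem:planes}, at least $\delta_tq^5(q-1)$ planes of this kind satisfy $|S_f\cap\Pi|=t$.

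Fix one of them, with direction $U$. There are $q^2$ planes $\Pi'$ with direction $U^\perp$, and all are transversal by Claim~\ref{clm:perp}. For each such $\Pi'$, the polynomial $g_{\Pi'}+g^*$ is uniformly distributed on $\G$. By (\ref{eq:shift}), the pair $(\Pi,\Pi')$ is good with probability at least $\delta_t$. We may therefore fix $g^*$ so that there are at least $\delta_t^2q^7(q-1)$ good pairs.

For each good pair $(\Pi,\Pi')$, fix points $r\in\Pi$ and $r'\in\Pi'$. If $p\in\Pi$ and $p'\in\Pi'$, then $\beta(p+r,p'+r')=0$, that is,
\[
\beta(p,p')=\beta(p,r')+\beta(r,p')+\beta(r,r').
\]
Consequently, for every $\gamma\in\F_q$, the sets
\begin{align*}
A_\gamma&=\{(p,\ \beta(p,r')+\gamma):p\in S_f\cap\Pi\}\subseteq L,\\
B_\gamma&=\{(p',\ \beta(r,p')+\beta(r,r')+\gamma):p'\in S_{f'}\cap\Pi'\}\subseteq R
\end{align*}
are the two sides of a $K_{t,t}$. Selecting $a$ vertices of $A_\gamma$ and $b$ vertices of $B_\gamma$ gives $\binom ta\binom tb$ copies of $K_{a,b}$.

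No copy arises twice. By Lemma~\ref{lem:cap}, its vertices in $L$ determine $\Pi$, and its vertices in $R$ determine $\Pi'$. Any one of its vertices then determines $\gamma$. Summing over the good pairs and the $q$ values of $\gamma$ proves the lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:upper}}\label{sec:proof}

In both upper bounds, $G$ is a $K_{3,t+1}$-free graph on $n$ vertices. For a vertex set $Y$, let $N(Y)$ be its common neighborhood, so that $|N(Y)|\le t$ whenever $|Y|\ge3$. Let $M$ be the number of ordered pairs $(A,B)$ with $|A|=a$, $|B|=b$ and $B\subseteq N(A)$. Then $G$ has exactly $M/\sigma$ copies of $K_{a,b}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first record the standard proof of (\ref{eq:trivial}). Given a triple $Y$ that is to lie in $A$, there are at most $\binom tb$ choices for $B\subseteq N(Y)$. There are then at most $\binom{t-3}{a-3}$ choices for $A\setminus Y\subseteq N(B)\setminus Y$. Thus
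\[
M\le\binom n3\binom tb\frac{\binom{t-3}{a-3}}{\binom a3}
=\binom ta\binom tb\frac{\binom n3}{\binom t3}.
\]
This gives (\ref{eq:trivial}) and the upper bound in the theorem.

We turn to the lower bound. If $2t\le n<2^{13}t^3$, then $2^{-47}t^{-2\log t-28}n^3<1$. In this range, a single $K_{t,t}$ together with isolated vertices suffices, since it is $K_{3,t+1}$-free and has at least $\binom ta\binom tb$ copies of $K_{a,b}$.

Suppose now that $n\ge2^{13}t^3$. Let $q$ be the largest power of $2$ with $2q^3\le n$. Then $q^3>n/16\ge(8t)^3$, so Lemma~\ref{lem:count} applies. Pad the resulting graph with isolated vertices until it has order $n$. Since
\[
\delta_t^2q^8(q-1)\ge\frac{\delta_t^2q^9}{2}\ge\frac{\delta_t^2n^3}{2^{13}}=2^{-47}\,t^{-2\log t-28}\,n^3,
\]
this graph has the required number of copies of $K_{a,b}$.
\end{proof}

For Theorem~\ref{thm:upper} we count the copies through each edge and use the following spectral bound.

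\begin{theorem}[Nikiforov {\cite[Theorem 1]{Ni}}]\label{thm:nikiforov}
Let $m\ge s\ge3$. The spectral radius of the adjacency matrix of a $K_{s,m}$-free graph on $n$ vertices is at most
\[
(m-s+1)^{1/s}n^{1-1/s}+(s-1)n^{1-2/s}+s-2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For an ordered pair $(x,y)$ of adjacent vertices, let $M(x,y)$ be the number of pairs $(A,B)$ counted by $M$ with $x\in A$ and $y\in B$. Write $d(x)$ for the degree of $x$.

Choose two further vertices $x',x''$ of $A$ among the neighbors of $y$. The set $B$ contains $y$ and lies in $N(\{x,x',x''\})$, so it has at most $\binom{t-1}{b-1}$ possibilities. The rest of $A$ then has at most $\binom{t-3}{a-3}$ possibilities. Each pair $(A,B)$ is obtained $\binom{a-1}2$ times, and hence
\[
M(x,y)\le\binom{d(y)}2\binom{t-1}{b-1}\frac{\binom{t-3}{a-3}}{\binom{a-1}2}
\le\binom{t-1}{a-1}\binom{t-1}{b-1}\frac{d(y)^2}{(t-1)(t-2)}.
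\]
Exchanging the roles of the two sides gives the same bound with $d(x)^2$ in place of $d(y)^2$. The bound therefore also holds with $d(x)d(y)$.

Let $\mathbf A$ be the adjacency matrix of $G$, and let $\lambda$ be its spectral radius. Summing over ordered adjacent pairs, we have
\[
\sum_{(x,y)}M(x,y)=abM,\qquad
\sum_{(x,y)}d(x)d(y)=\mathbf 1^{\mathsf T}\mathbf A^3\mathbf 1\le n\lambda^3.
\]
Using $\binom{t-1}{a-1}=\frac at\binom ta$ and the same identity for $b$, we obtain
\[
M\le\binom ta\binom tb\frac{n\lambda^3}{t^2(t-1)(t-2)}.
\]
Finally, Theorem~\ref{thm:nikiforov} with $s=3$ and $m=t+1$ gives
\[
\lambda\le(t-1)^{1/3}n^{2/3}+2n^{1/3}+1\le(t-1)^{1/3}n^{2/3}\bigl(1+3n^{-1/3}\bigr).
\]
Substituting this and dividing by $\sigma$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For all $b\ge4$ and $n\ge2b$, we have shown that
\[
b^{-2\log b-O(1)}\le\frac{\ex(n,K_{b,b},K_{3,b+1})}{n^3}\le O(b^{-3}).
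\]
We have not been able to decide whether the true dependence on $b$ is polynomial. The only superpolynomial loss in our proof is the factor $2^{-d^2}$ in Lemma~\ref{lem:split}, which is paid once for each side of the graph. A polynomial lower bound, uniform in $n$, would extend Corollary~\ref{cor:main}(ii) to all $b=n^{o(1)}$. By (\ref{eq:trivial}), no larger range is possible.

Our argument is specific to $s=3$. It does not address the conjecture of Janzer, Longbrake, and Yepremyan \cite[Conjecture 6.1]{JLY} for $s\ge4$.

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{BKR}
E. Ben-Sasson, S. Kopparty, and J. Radhakrishnan, Subspace polynomials and limits to list decoding of Reed--Solomon codes, \emph{IEEE Trans. Inform. Theory} 56 (2010), 113--120.

\bibitem{Fu}
Z. F\"uredi, An upper bound on Zarankiewicz' problem, \emph{Combin. Probab. Comput.} 5 (1996), 29--33.

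\bibitem{HHW}
J. Hou, C. Hu, and H. Wang, Explicit thresholds in a generalized Tur\'an problem for $K_{3,t}$-free graphs, arXiv:2606.19217, 2026.

\bibitem{JLY}
O. Janzer, S. Longbrake, and L. Yepremyan, On the generalized Tur\'an number of complete bipartite graphs, arXiv:2606.09801, 2026.

\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Ni}
V. Nikiforov, A contribution to the Zarankiewicz problem, \emph{Linear Algebra Appl.} 432 (2010), 1405--1411.

\bibitem{PTY}
C. Pohoata, J. Tidor, and H.-H. H. Yu, $K_{2,t+1}$-free graphs with many copies of $K_{t,t}$, arXiv:2605.25905, 2026.

\bibitem{Ta}
V. Taranchuk, $K_{2,t+1}$-free graphs containing an optimal number of $K_{t,t}$'s, arXiv:2606.02855, 2026.

\bibitem{WYZ}
J. Wang, Z. Yang, and J. Zhou, On the generalized Tur\'an number of the complete bipartite graph $K_{3,b+1}$, arXiv:2607.01680, 2026.

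\end{thebibliography}

\end{document}
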